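\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{pro}{Proposition}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{question}[pro]{Question}

\newcommand{\s}{\Sigma}
\newcommand{\del}{\partial}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dist}{\operatorname{dist}}

\title[Distance and weak reducibility]
{Manifolds admitting both high distance and weakly reducible minimal genus Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\subjclass[2020]{57K30, 57K20, 57K32}
\keywords{3-manifold, Heegaard splitting, Hempel distance, weak reducibility}

\begin{abstract}
We show that a closed orientable 3-manifold of Heegaard genus $g$ can have both a weakly reducible minimal genus splitting and a minimal genus splitting of distance $d\geq 2$ exactly when $d\leq 2g-4$. For $g\geq 4$, each such $d$ is realized by infinitely many hyperbolic manifolds. We also construct manifolds with two distinct splittings of arbitrarily large distance.
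\end{abstract}

\maketitle

Casson and Gordon \cite{CG} divided Heegaard splittings into weakly reducible and strongly irreducible ones. Moriah \cite[Question~1.2]{Moriah} asked whether both kinds can occur among the minimal genus splittings of one manifold. Kobayashi and Rieck \cite{KR} showed that they can, by constructing infinitely many closed examples of genus 3. Their manifolds contain essential tori, as would those of the higher genus construction that they outline without proof, and Moriah went on to ask for examples of a different nature \cite[Question~6.3]{Problems}. A splitting is strongly irreducible precisely when its Hempel distance \cite{Hempel} is at least 2, so the problem has the following quantitative form.

\begin{question}
For which $g$ and $d\geq 2$ does some closed manifold of Heegaard genus $g$ have two minimal genus splittings, one weakly reducible and one of distance $d$? When can the manifold be hyperbolic?
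\end{question}

Our main result is a complete answer.

\begin{thm}
\label{thm:main}
Let $g\geq 2$ and $d\geq 2$. There is a closed orientable 3-manifold of Heegaard genus $g$ admitting both a weakly reducible minimal genus splitting and a minimal genus splitting of distance exactly $d$ if and only if
\[
d\leq 2g-4 .
\]
If $g\geq 4$, there are infinitely many hyperbolic such manifolds for each $d$ in this range. If $g=3$, every such manifold contains an incompressible torus.
\end{thm}

The inequality follows quickly from work of Casson--Gordon and Hartshorn \cite{Hartshorn}, and the examples for $(g,d)=(3,2)$ are those of \cite{KR}. All other cases are constructed in Section~\ref{sec:proof}, as double branched covers of links having a bridge sphere for each of two perpendicular height functions. In Section~\ref{sec:further} the same construction yields manifolds with two splittings of large distance (Theorem~\ref{thm:two}). This answers a question of Johnson \cite{Johnson} and shows that the bound of Scharlemann and Tomova \cite{ST} is sharp to within one.

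The closest earlier construction is Johnson's. For even $d\geq4$ he found manifolds with a genus $g$ splitting of distance $d$ and a second splitting, not a stabilization of the first, of the larger genus $g-1+d/2$. His picture of a surface running along a geodesic of the curve complex underlies ours. Splittings of prescribed distance were built with subsurface projections in \cite{IJK,QZG}, and links with both a horizontal and a vertical bridge sphere were used by Pongtanapaisan and Rodman \cite{PR}.

All manifolds are orientable. Curves on a closed surface are simple and essential, and are taken up to isotopy. Two curves \emph{meet} if their geometric intersection number is positive, and are \emph{disjoint} otherwise. A family of curves \emph{fills} if every curve meets one of its members. For a splitting $V\cup_\s W$ we write $\V$ and $\W$ for the sets of meridians of $V$ and $W$. The distance of the splitting is $\dist(\V,\W)$, measured in the curve complex of $\s$.

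\section{Preliminaries}
\label{sec:prelim}

\subsection{Bounding the distance from above}

\begin{pro}
\label{pro:upper}
Suppose that a closed manifold $M$ of Heegaard genus $g\geq 2$ has a strongly irreducible splitting and a weakly reducible minimal genus splitting. Then $M$ contains an incompressible surface of genus between $1$ and $g-2$, and every splitting of $M$ has distance at most $2g-4$.
\end{pro}

\begin{proof}
By Haken's lemma $M$ is irreducible, so the weakly reducible minimal genus surface $Q$ is an irreducible Heegaard surface. The proof of \cite[Theorem~3.1]{CG} gives disjoint nonempty systems of meridian disks on the two sides of $Q$ such that compressing $Q$ along all of them produces an incompressible component $F$ of positive genus.

Take one disk from each system and compress along these two only. The result has Euler characteristic $6-2g$. If it has a component of genus at least $g-1$, it also has a sphere component. In that case either the boundaries of the two disks are parallel, or one cuts off a once-punctured torus containing the other. Either way $Q$ is reducible, a contradiction. Further compression does not raise genus, so $g(F)\leq g-2$. By Hartshorn's theorem \cite{Hartshorn}, every splitting of $M$ has distance at most $2g(F)$.
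\end{proof}

\subsection{Disk-busting curves}

A curve on the boundary of a handlebody is \emph{disk-busting} if it meets every meridian.

Consider a trivial tangle of $n\geq 3$ strings in a ball. Its double branched cover $V$ is a handlebody of genus $n-1$. An \emph{arc} on the boundary sphere will mean an embedded arc that joins two of the $2n$ marked points and avoids the others. The preimage $\tilde e$ of an arc $e$ is a nonseparating curve, and the half twist about $e$ lifts to the Dehn twist about $\tilde e$. A system of $n$ disjoint bridge disks intersects the sphere in $n$ arcs, called \emph{shadows}, whose preimages are meridians.

The next lemma is a form of Whitehead's cut vertex argument; compare the 2-connected condition of \cite{JKOT}.

\begin{lem}
\label{lem:cycle}
Let $\alpha$ be an arc transverse to the shadows. List in order the shadows that $\alpha$ encounters, including those at its endpoints. Suppose that consecutive entries are distinct, and that the list contains a string $\sigma_1,\dots,\sigma_n,\sigma_1$ in which every shadow appears. Then $\tilde\alpha$ is disk-busting.
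\end{lem}

\begin{proof}
The bridge disks lift to disks $D_1,\dots,D_n$ cutting $V$ into two balls. Their boundaries cut $\del V$ into two $n$-holed spheres, each a copy of the boundary sphere cut along the shadows. In each copy, every arc of $\tilde\alpha$ joins distinct holes, and some of these arcs form a cycle through all the holes.

Suppose that a meridian disk $D$ misses $\tilde\alpha$. Subject to this, isotope $\del D$ to intersect $\bigcup\del D_i$ minimally, and then remove closed components of $D\cap\bigcup D_i$. If the intersection is empty, $\del D$ separates the holes of one copy into two nonempty sets. It then crosses the cycle, which is impossible.

Otherwise an outermost subdisk of $D$ gives an arc $\omega\subset\del D$ in one copy, with both ends on the same hole. The other holes are connected by arcs of the cycle, so they all lie on one side of $\omega$. Thus $\omega$ cuts off a bigon. This bigon misses $\tilde\alpha$, since no arc of $\tilde\alpha$ returns to its starting hole. That contradicts minimality.
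\end{proof}

Write $\tau_\gamma$ for the Dehn twist about $\gamma$.

\begin{lem}
\label{lem:generic}
Let $a$ and $\gamma$ be curves on the boundary of a handlebody $V$, with $a$ disk-busting. Then $\tau_\gamma^t(a)$ is disk-busting for all but at most three integers $t$.
\end{lem}

\begin{proof}
If $\gamma$ is a meridian, then $\tau_\gamma$ extends over $V$ and we are done. Otherwise push $\gamma$ into $V$. Its exterior $X$ is irreducible, and $F=\del V\setminus N(a)$ is incompressible in $X$. Let $T=\del N(\gamma)$, with meridian $\mu$ and with longitude $\lambda$ given by $\del V$. With suitable orientations, $\tau_\gamma^t(a)$ is disk-busting exactly when $F$ remains incompressible after filling $T$ along $r_t=\mu+t\lambda$.

Suppose that no incompressible annulus runs from $F$ to $T$. By Wu's theorem \cite[Theorem~1]{Wu}, any two slopes whose fillings make $F$ compressible intersect at most once. This excludes at most two values of $t$.

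Now suppose that such an annulus exists, with slope $r$ on $T$. If $r=\lambda$, twisting along the annulus preserves $F$ and carries $r_0$ to any $r_t$, so no value is excluded. If $r\neq\lambda$, all but at most three of the $r_t$ intersect $r$ at least twice. Since $F$ has no torus component, it remains incompressible in these fillings by \cite[Theorem~2.4.3]{CGLS}.
\end{proof}

\subsection{Bounding the distance from below}

For curves $a,b$ that meet $\gamma$, let $d_\gamma(a,b)$ be the diameter of the union of their projections to the annular complex of $\gamma$ \cite[Section~2]{MM}. It satisfies the triangle inequality, it is at most 3 when $a$ and $b$ are disjoint, and $d_\gamma(a,\tau_\gamma^t a)\geq |t|-2$. Moreover, there is a constant $B\geq 61$, depending only on the surface, with the following two properties.
\begin{enumerate}
\item[(P1)] If $a,\gamma,\delta$ meet pairwise and $d_\gamma(a,\delta)\geq B$, then $d_\delta(a,\gamma)<B$ (Behrstock \cite[Theorem~4.3]{Behrstock}).
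\item[(P2)] If $\gamma$ is disk-busting for a handlebody, then $d_\gamma(a,b)<B$ for any two meridians $a,b$ (Masur and Schleimer \cite[Theorem~1.1]{MS}).
\end{enumerate}
The use of (P1) in the next proof is a standard ping-pong argument, as in \cite{CLM}.

\begin{pro}
\label{pro:lower}
Let $V\cup_\s W$ be a splitting. Let $\gamma_0,\dots,\gamma_N$ be curves on $\s$ such that consecutive ones meet, $\gamma_0$ is disk-busting for $V$, and $\gamma_N$ is disk-busting for $W$. Choose $\gamma_{-1}\in\V$ and $\gamma_{N+1}\in\W$. Let $t_0,\dots,t_N$ be integers with
\begin{equation}
\label{eq:large}
d_{\gamma_i}\bigl(\gamma_{i-1},\tau_{\gamma_i}^{t_i}(\gamma_{i+1})\bigr)\geq 3B\qquad(0\leq i\leq N),
\end{equation}
and put $\phi=\tau_{\gamma_0}^{t_0}\cdots\tau_{\gamma_N}^{t_N}$.
\begin{enumerate}
\item If $\{0,\dots,N\}$ contains $\nu\geq0$ disjoint intervals, each indexing a family that fills, then $\dist(\V,\phi\W)\geq\nu+2$.
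\item A curve within distance $1$ of both $\V$ and $\phi\W$ is disjoint from every $\gamma_i$, $0\leq i\leq N$.
\end{enumerate}
\end{pro}

For given curves, the $i$th inequality in \eqref{eq:large} involves only $t_i$, and it fails for at most $6B+2$ values of $t_i$.

\begin{proof}
Let $\phi_i=\tau_{\gamma_0}^{t_0}\cdots\tau_{\gamma_i}^{t_i}$, with $\phi_{-1}$ the identity. Put $\delta_{-1}=\gamma_{-1}$ and $\delta_i=\phi_{i-1}(\gamma_i)$ for $0\leq i\leq N+1$. Consecutive $\delta_i$ meet, and \eqref{eq:large} says that $d_{\delta_i}(\delta_{i-1},\delta_{i+1})\geq 3B$.

Suppose that a curve $b$ is disjoint from $\delta_i,\dots,\delta_j$. Then $\phi_{i-1}^{-1}(b)$ is disjoint from $\gamma_i$ and so is fixed by $\tau_{\gamma_i}$. Continuing, we find that it is disjoint from $\gamma_i,\dots,\gamma_j$. Hence an interval that indexes a filling family of $\gamma$'s also indexes a filling family of $\delta$'s.

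For $0\leq i\leq N$, set $\kappa_i(a)=d_{\delta_i}(a,\delta_{i+1})$ if $a$ meets $\delta_i$, and $\kappa_i(a)=0$ otherwise. We make four observations.

(a) \emph{If $\kappa_i(a)\geq B$, then $\kappa_j(a)\geq 2B$ for all $j>i$.} Indeed, $a$ must meet $\delta_{i+1}$, and (P1) gives $d_{\delta_{i+1}}(a,\delta_i)<B$. So $\kappa_{i+1}(a)\geq 2B$, and we continue inductively.

(b) \emph{If $a\in\V$, then $\kappa_j(a)\geq2B$ for all $j$.} For $j=0$ this follows from (P2), and then (a) applies.

(c) \emph{If $\kappa_j(a)\geq 2B$, and $b$ is disjoint from $a$ and meets $\delta_j$, then $\kappa_j(b)\geq 2B-3$.} This is the triangle inequality.

(d) \emph{If $\kappa_j(b)\geq 2B-3$ for some $j$, then $\dist(b,\phi\W)\geq 2$.} By (a), $\kappa_N(b)\geq 2B-3$. On the other hand, every $w\in\phi\W$ meets $\delta_N$ and has $\kappa_N(w)<B$ by (P2). So $b$ is not disjoint from $w$.

Let $I_1<\dots<I_\nu$ be the intervals in (1), and let $a_0,a_1,\dots$ be a path with $a_0\in\V$. We claim that, for $1\leq r\leq\nu$, we have $\kappa_j(a_r)\geq 2B-3$ for some $j\in I_r$. By (b) if $r=1$, and by induction and (a) otherwise, $\kappa_j(a_{r-1})\geq 2B$ for all $j\in I_r$. The curve $a_r$ meets $\delta_j$ for some $j\in I_r$, so (c) proves the claim. By (d), each of $a_0,\dots,a_\nu$ is at distance at least 2 from $\phi\W$. This proves (1).

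By (b), (c) and (d), a curve as in (2) is disjoint from $\delta_0,\dots,\delta_N$. It is therefore disjoint from $\gamma_0,\dots,\gamma_N$.
\end{proof}

\subsection{Grid links}
\label{sec:grid}

Write
\[
S^3=\{(x,y,w)\in\mathbb R^2\times\mathbb C : x^2+y^2+|w|^2=\rho^2\},
\]
with $\rho$ large, and let $\theta=\arg w$. Both $x$ and $y$ are standard height functions on $S^3$. The \emph{fiber} over an interior point of the disk $x^2+y^2\leq\rho^2$ is a circle with coordinate $\theta$. The word \emph{height} will refer to $y$, and \emph{left} and \emph{right} to $x$.

\begin{lem}
\label{lem:WR}
Suppose that $y$ is a Morse function on a link $L$, with $n$ maxima, and that some maximum is lower than some minimum. Then the double branched cover of $L$ has a weakly reducible splitting of genus $n-1$.
\end{lem}

\begin{proof}
Choose a regular level sphere of $y$ between that maximum and that minimum. Drag each maximum lying below the sphere upward along a monotone arc until it has just passed through the sphere. Drag each minimum lying above the sphere downward in the same way. By general position these arcs may be chosen disjoint from each other and from the rest of $L$, and no critical points are created. The sphere is now an $n$-bridge sphere. The tips of an upward finger and a downward finger have small disjoint bridge disks on opposite sides, and these lift to disjoint meridian disks.
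\end{proof}

Fix $n\geq 3$ and $l\geq5$, and put $m=2n-1$. For $1\leq j\leq m$, \emph{row} $j$ is a segment from $x=0$ to $x=l+1$ lying very near the line $y=j$. For $1\leq i\leq l$, \emph{column} $i$ is a segment from $y=0$ to $y=m+1$ lying very near the line $x=i$. Odd rows and columns have positive slope, and even ones have negative slope.

Lift the odd rows to $S^3$ at the constant angle $\pi/2$, and the even rows at $-\pi/2$. Lift each column at the constant angle $0$ (a \emph{front} column) or $\pi$ (a \emph{back} column). Column 1 will always be in front and column 2 in back. Now add the following short arcs.
\begin{enumerate}
\item[(A1)] Join columns $i$ and $i+1$, at the top for odd $i$ and at the bottom for even $i$. On this arc $x$ is monotone, $y$ has one critical point, and $\theta$ is constant or runs between $0$ and $\pi$ through $\pi/2$.
\item[(A2)] For even $j$, join the left ends of rows $j$ and $j+1$. On this arc $y$ is monotone, $x$ has one minimum, and $\theta$ runs between $-\pi/2$ and $\pi/2$ through $0$.
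\item[(A3)] Join the left end of row 1 to the bottom of column 1. On this arc $x$ and $y$ have one minimum each, and $0\leq\theta\leq\pi/2$.
\end{enumerate}
The signs of the slopes ensure that no other critical points arise. We close up on the right with $n$ arcs, to be specified later, each having one maximum of $x$. The resulting link is in $n$-bridge position with respect to $x$. Its double branched cover therefore has a splitting $V\cup_\s W$ of genus $n-1$, with $V$ on the left.

\smallskip\noindent\textbf{Twisting.}
Consider the crossing $(i,j)$ of column $i$ and row $j$, where $i\equiv j\pmod 2$. The two slopes have the same sign. We can therefore bend the two strands, keeping $x$ and $y$ monotone on both, until their projections agree along a short segment. Over this segment the strands cut each fiber into two arcs, which we call the \emph{twisting arcs} at $(i,j)$.

To \emph{twist $t$ times} along such an arc, bring the strands together along it over a subsegment and give them $t$ half twists. We do this in a tube so thin that $x$ and $y$ remain monotone on both strands. The two arcs at a crossing can be used one after the other. The essential point is that \emph{twisting changes the critical points of neither $x$ nor $y$}.

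\smallskip\noindent\textbf{Levels.}
A level sphere of $x$ passing through the grid intersects the link in $2n$ points. These are the points $q_1,\dots,q_m$ on the rows, and one point $p$ that runs up the odd columns and down the even ones as $x$ increases. We always name these points by their positions. Following their motion \emph{carries} arcs and curves from one level to another.

Let $e_0,\dots,e_N$ be twisting arcs, listed from left to right and carried to a common level. With the appropriate sign convention, twisting $t_i$ times along each $e_i$ replaces the pair $(\V,\W)$ by
\begin{equation}
\label{eq:twist}
\bigl(\V,\ \tau_{\tilde e_0}^{t_0}\cdots\tau_{\tilde e_N}^{t_N}\W\bigr).
\end{equation}

While $p$ travels along back columns, collapse the half great circle $\theta=\pi$ of each level sphere to the point $p$. Its complement is an open disk with horizontal coordinate $\theta\in(-\pi,\pi)$ and vertical coordinate $y$. We regard this disk as a plane, with $p$ at infinity, and call it the \emph{plane picture}. In it $q_j=((-1)^{j+1}\pi/2,\,j)$, and in the absence of twisting, arcs are carried to themselves. The picture also applies when $p$ is above or below all the $q_j$, since $p$ can then be slid to the back. For a front column there is an analogous picture, obtained by collapsing $\theta=0$.

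The twisting arcs at $(i,j)$ become the two horizontal rays from $q_j$. For $j=1$ and $j=m$ these two are isotopic, and we keep only one of them. We refer to the remaining arcs simply as \emph{rays}.

\begin{lem}
\label{lem:rays}
The lifts of any two distinct rays are in minimal position and meet. The lifts of the rays at all odd $j$ fill $\s$, and so do the lifts of the rays at all even $j$.
\end{lem}

\begin{proof}
Rays at different heights share only the endpoint $p$, so their lifts cross once. The two rays at $q_j$, for $1<j<m$, form a circle with marked points on both sides. Their lifts cross twice and form no bigon.

The rays of one parity cut the sphere into open disks containing at most one marked point each, so their lifts cut $\s$ into disks. Since the lifts are pairwise in minimal position, a curve disjoint from each of them can be isotoped off their union. It would then be inessential.
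\end{proof}

In the plane picture, let $\alpha$ be the following arc. It starts at $q_1$ and goes right to $\theta=3\pi/4$, then up to height $m+1$, then left to $\theta=0$, and finally straight down to $p$.

\begin{lem}
\label{lem:left}
Before any twisting, the ray at $(3,1)$ lifts to a disk-busting curve for $V$.
\end{lem}

\begin{proof}
Carry the ray to the left past columns 2 and 1. Its endpoint $p$ goes up the back, over the top and down the front, and so the ray becomes $\alpha$. The shadows of the left tangle are the segments $[q_j,q_{j+1}]$ for even $j$, together with the vertical half line $\sigma$ going down from $q_1$. The arc $\alpha$ encounters them in the order
\[
\sigma,\ [q_{m-1},q_m],\ [q_{m-3},q_{m-2}],\ \dots,\ [q_2,q_3],\ \sigma,
\]
so Lemma~\ref{lem:cycle} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Proposition~\ref{pro:upper} shows that $d\leq 2g-4$ is necessary, and that every example of genus 3 contains an incompressible torus. It also shows that the strongly irreducible splittings of the genus 3 manifolds of \cite{KR} have distance exactly 2. So we fix $g\geq 4$ and $2\leq d\leq 2g-4$, and put
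\[
n=g+1,\qquad m=2g+1,\qquad s=2g-2=m-3,\qquad k=2g-4-d.
\]

Take the grid with $m$ rows and $s+1$ columns. Columns $1$ and $s$ are in front, and all the others are in back. Shorten column $s+1$ so that it ends just below height $m-2$, and close up on the right as follows.
\begin{enumerate}
\item[(A4)] For odd $j<s$, join rows $j$ and $j+1$, with $y$ monotone and $\theta$ as in (A2).
\item[(A5)] Join the top of column $s+1$ to row $m-2$, with $\pi/2\leq\theta\leq\pi$. On this arc $y$ has one critical point, a maximum near height $m-2$.
\item[(A6)] Join rows $m-1$ and $m$, with $\theta$ as in (A2). On this arc $y$ has two critical points, a minimum near height $m-1$ and a maximum near height $m$.
\end{enumerate}
In the plane picture the shadows of the right tangle are the segments $[q_j,q_{j+1}]$ for odd $j<s$, the segment $[q_{m-1},q_m]$, and the rightward ray $\sigma'$ from $q_{m-2}$.

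Carry the ray at $(s-1,1)$ to the right. Its endpoint $p$ goes up the back along column $s-1$ and down the front along column $s$. Column $s+1$ does not alter the plane picture, so this ray also becomes $\alpha$. The shadows are encountered in the order
\[
[q_1,q_2],\ \sigma',\ [q_{m-1},q_m],\ [q_{s-1},q_s],\ \dots,\ [q_3,q_4],\ [q_1,q_2],\ \sigma'.
\]
By Lemma~\ref{lem:cycle}, the ray at $(s-1,1)$ lifts to a disk-busting curve for $W$.

We now twist in two stages. First, twist an odd number of times along one arc at each of the crossings $(2,2)$, $(s-1,s-1)$ and $(s,s)$. Each of these operations changes one of our two disk-busting curves, relative to its handlebody, by a power of a Dehn twist. By Lemmas~\ref{lem:generic} and~\ref{lem:left} we can choose the three odd numbers in turn so that both curves remain disk-busting. Let $\V$ and $\W$ be the meridian sets at the end of this stage. None of these twists lies between the crossings $(3,1)$ and $(s-1,1)$, so a single plane picture describes all the levels between those crossings.

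For the second stage, let $z$ be the following segment in that picture:
\[
z=\begin{cases}
[q_{m-3},q_{m-2}]&\text{if $d$ is odd,}\\
[q_{m-1},q_m]&\text{if $d$ is even and $d\geq4$,}\\
[q_{m-2},q_m]&\text{if $d=2$.}
\end{cases}
\]
List from left to right the rays at all crossings $(i,j)$ with $3\leq i\leq s-2$ and $i\equiv j \pmod 2$. In the $k$ columns $3\leq i\leq k+2$, omit the rays that intersect $z$. At the end of the list add the ray at $(s-1,1)$. Call the resulting list $e_0,\dots,e_N$, and put $\gamma_i=\tilde e_i$.

No ray of height at most $m-4$ has been omitted. In particular $e_0$ is the ray at $(3,1)$, and every crossing $(i,i)$ with $3\leq i\leq s-2$ is represented. Consecutive rays in the list are distinct, so consecutive $\gamma_i$ meet by Lemma~\ref{lem:rays}.

Twist $t_i$ times along $e_i$, with $|t_i|$ large enough that \eqref{eq:large} holds. Choose the parities so that the total number of half twists at a crossing is odd exactly at $(2,2),(3,3),\dots,(s,s)$. Let $L$ be the resulting link, and $M$ its double branched cover. By \eqref{eq:twist}, the genus $g$ Heegaard surface $\s\subset M$ has meridian sets $\V$ and $\phi\W$, with $\phi$ as in Proposition~\ref{pro:lower}.

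\begin{lem}
\label{lem:genus}
$M$ has Heegaard genus $g$, and it has a weakly reducible splitting of genus $g$.
\end{lem}

\begin{proof}
Label the $2n$ strands by where they start on the left: $0$ for column 1, and $j$ for row $j$. The arcs on the left join the pairs $\{0,1\},\{2,3\},\dots,\{m-1,m\}$. The odd twists exchange $p$ with $q_2,q_3,\dots,q_s$, in that order. On the right, therefore, the positions
\[
q_1,\ q_2,\ q_3,\ \dots,\ q_s,\ p,\ q_{s+1},\ q_{m-1},\ q_m
\]
are occupied by the strands
\[
1,\ 0,\ 2,\ \dots,\ s-1,\ s,\ s+1,\ m-1,\ m .
\]
The arcs (A4)--(A6) join the same pairs of strands as the arcs on the left, so $L$ has $n$ components. The double branched cover of an $n$-component link has first homology of rank $n-1$ with $\mathbb Z/2$ coefficients. Thus $g(M)\geq g$, and $\s$ shows that equality holds.

The function $y$ has $s/2=g-1$ maxima on the arcs (A1), one on (A5) and one on (A6), for a total of $n$. The maximum on (A5) is lower than the minimum on (A6). Now apply Lemma~\ref{lem:WR}.
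\end{proof}

\begin{lem}
\label{lem:distance}
The splitting along $\s$ has distance exactly $d$. If $d=2$, then $\tilde z$ is the only curve within distance $1$ of both meridian sets, and it crosses a meridian of $V$ exactly once.
\end{lem}

\begin{proof}
No ray was omitted from columns $k+3,\dots,s-2$. There are $s-4-k=d-2$ such columns, and each gives a filling family by Lemma~\ref{lem:rays}. Proposition~\ref{pro:lower}(1) shows that the distance is at least $d$.

Suppose that $d=2$. The segment $z$ lies in $\theta=\pi/2$. It misses the path of $p$ and every arc along which we twisted, so it is carried to itself in all levels. It misses the left shadow $[q_2,q_3]$ and the right shadow $[q_1,q_2]$, so the distance is 2. It intersects the left shadow $[q_{m-1},q_m]$ only at $q_m$, so $\tilde z$ crosses the corresponding meridian once.

Since $g\geq4$, columns 3 and 4 both contribute to our list. The list therefore contains every ray of height at most $m-3$, and the leftward ray from $q_{m-1}$. These rays cut the sphere into disks without marked points, and one disk that contains $z$ and no marked points other than its ends. Their lifts cut $\s$ into disks and one annulus with core $\tilde z$. By Lemma~\ref{lem:rays} and Proposition~\ref{pro:lower}(2), no other curve is within distance 1 of both meridian sets.

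Now suppose that $d\geq3$, so that $k+3\leq s-2$. The sphere $y=m-3/2$ intersects $L$ exactly once on each of the columns $1,\dots,s$, and nowhere else. For $1\leq i\leq s-1$, let $f_i$ be the fiber at this height in a level between the $i$th and $(i+1)$st intersection points. The choice of that level does not matter, as these fibers sweep out an annulus missing $L$. In the level of the $(i+1)$st point, $f_i$ and $f_{i+1}$ are represented by disjoint circles, one on each side of $p$. The circle $f_{s-1}$ bounds a disk to its right, in the sphere $y=m-3/2$, that intersects $L$ once.

In the same way, let $f$ be the fiber at height $7/2$ in the level just before column 2 descends through that height. It bounds a disk to its left that intersects $L$ once. Both $f$ and $f_{s-1}$ have at least three marked points on each side. Their preimages are therefore meridians of $V$ and $W$, respectively.

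The segment $z$ is disjoint from $f$ in the level of $f$. We claim that it is carried to itself from that level until column $k+3$ passes height $m-3/2$. It misses the twisting arc at $(2,2)$, and it misses those in columns $3,\dots,k+2$ by construction. If $d$ is even, column $k+3$ ascends and $z$ lies above height $m-3/2$. If $d$ is odd, that column descends and $z$ lies below that height. In both cases the twists made in column $k+3$ before it passes that height miss $z$. This proves the claim, and shows that $z$ is disjoint from $f_{k+3}$.

Each $f_i$ has at least two marked points on each side, so the components of its preimage are essential. Choosing one component of each preimage in the sequence
\[
f,\ z,\ f_{k+3},\ f_{k+4},\ \dots,\ f_{s-1}
\]
gives a path between the meridian sets. Its length is $2+(s-1)-(k+3)=d$.
\end{proof}

\begin{lem}
\label{lem:hyperbolic}
$M$ is hyperbolic.
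\end{lem}

\begin{proof}
Since $\s$ is strongly irreducible, $M$ is irreducible. Suppose that $M$ contains an incompressible torus $T$. Then $d=2$ by Hartshorn's theorem. By strong irreducibility, $T$ can be isotoped to intersect $V$ and $W$ in nonempty collections of essential annuli; see \cite[Section~3]{Hempel}. Boundary compressing an essential annulus in a handlebody gives a meridian disjoint from it. Every curve of $T\cap\s$ is thus within distance 1 of both meridian sets, and so is parallel to $\tilde z$.

Let $A$ be a component of $T\cap V$. Its boundary cuts an annulus $A'$ from $\s$, and $A\cup A'$ bounds a solid torus in $V$. The core $\tilde z$ of $A'$ is primitive in $H_1(V)$ by Lemma~\ref{lem:distance}, so it runs once along this solid torus. Hence $A$ is parallel to $A'$, a contradiction.

An irreducible closed Seifert manifold without incompressible tori has Heegaard genus at most 2. So $M$ is not Seifert fibered, and it is hyperbolic by geometrization.
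\end{proof}

It remains to obtain infinitely many manifolds. In the labeling of Lemma~\ref{lem:genus}, the strands arriving at $(3,1)$ are 1 and 2, which belong to different components of $L$. Let $t_0$ tend to infinity with fixed parity. All of the above continues to hold, and the linking number of these two components is unbounded. We therefore obtain infinitely many inequivalent links.

On the other hand, a smooth involution of a closed hyperbolic 3-manifold is conjugate to an isometry \cite[Theorem~H]{DL}, and the isometry group is finite. Such a manifold is thus the double branched cover of only finitely many links. So infinitely many manifolds $M$ arise, and Theorem~\ref{thm:main} is proved. \qed

\section{Further examples: two splittings of large distance}
\label{sec:further}

Scharlemann and Tomova \cite{ST} proved that if $P$ and $Q$ are Heegaard surfaces of a closed manifold, and $Q$ is isotopic neither to $P$ nor to a stabilization of $P$, then the distance of $P$ is at most $2g(Q)$. Johnson \cite{Johnson} asked whether this bound is sharp. He also asked whether a manifold can have two distinct splittings that both have distance greater than 3.

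\begin{thm}
\label{thm:two}
For all $g,h\geq2$ there is a closed hyperbolic 3-manifold with a genus $g$ splitting of distance at least $2h-1$ and a genus $h$ splitting of distance at least $2g-1$.
\end{thm}

When $g\neq h$ the two splittings are distinct, and neither is stabilized. So the answer to Johnson's second question is yes, and a splitting that is not of minimal genus can have arbitrarily large distance. The theorem also attains the Scharlemann--Tomova bound to within one, for both surfaces at once. We do not know whether the value $2g(Q)$ itself occurs.

\begin{proof}
Take the grid with $m=2g+1$ rows and $l=2h+1$ columns, with the odd columns in front and the even ones in back. Close it up on the right with the images of the arcs (A2) and (A3) under the half turn about the center of the grid, keeping $\theta$ fixed. The resulting link is invariant under this half turn. The map $(x,y,\theta)\mapsto(y,x,\pi/2-\theta)$ takes it to the link constructed in the same way with $g$ and $h$ exchanged. It is therefore in $(g+1)$-bridge position for $x$ and in $(h+1)$-bridge position for $y$.

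At each crossing $(i,j)$ with $i\equiv j\pmod2$, select both twisting arcs, unless $i\in\{1,l\}$ or $j\in\{1,m\}$, in which case select one. Let $\Lambda$ be the set of selected arcs. For $\mathbf t\in\mathbb Z^\Lambda$, twist accordingly and take the double branched cover. It has a genus $g$ splitting $V\cup_\s W$ coming from $x$, and a genus $h$ splitting coming from $y$.

Say that a property holds for \emph{almost all} $\mathbf t$ if the proportion of integer vectors in $[-T,T]^\Lambda$ having it tends to 1 as $T\to\infty$. We show that the first splitting has distance at least $2h-1$ for almost all $\mathbf t$.

Absorb the twists in columns $1,2,l-1,l$ into $\V$ and $\W$. Let $\gamma_0,\dots,\gamma_N$ be the lifts of the selected arcs in columns $3,\dots,l-2$, listed from left to right. By Lemma~\ref{lem:rays}, the curves in each column fill, and consecutive curves in one column meet. The last arc in a column and the first arc in the next have exactly one endpoint in common. Their lifts have odd intersection number, so they also meet.

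The curve $\gamma_0$ comes from $(3,1)$. For $\mathbf t=0$ it is disk-busting for $V$, by Lemma~\ref{lem:left}. Changing one coordinate of $\mathbf t$ changes $\gamma_0$, relative to $V$, by a power of a Dehn twist. Applying Lemma~\ref{lem:generic} to one coordinate at a time, we find that $\gamma_0$ is disk-busting for at least $(2T-2)^{|\Lambda|}$ vectors in $[-T,T]^\Lambda$, and so for almost all $\mathbf t$. By the half turn symmetry, the same holds for $\gamma_N$ and $W$.

Choose $\gamma_{-1}\in\V$ and $\gamma_{N+1}\in\W$, depending only on the twists in the four outer columns. When all other coordinates are fixed, each inequality in \eqref{eq:large} fails for at most $6B+2$ values of its own coordinate. Thus \eqref{eq:large} holds for almost all $\mathbf t$. Proposition~\ref{pro:lower}(1), with $\nu=l-4$, gives distance at least $l-2=2h-1$.

Exchanging $x$ and $y$, the second splitting has distance at least $2g-1$ for almost all $\mathbf t$. Some $\mathbf t$ therefore satisfies both bounds. A closed manifold with a splitting of distance at least 3 is hyperbolic, by \cite{Hempel} and geometrization.
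\end{proof}

\end{document}
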